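\documentclass[11pt,fleqn]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\sL}{\mathsf L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

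\title{Local conservation laws, symmetries and conserved integrals of incompressible Euler flow in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local conservation laws, adjoint symmetries and symmetries of the incompressible Euler equations are determined on every Riemannian manifold of dimension $n\ge2$. No bound is placed on the number of time and space derivatives of velocity and pressure. The conservation laws are incompressibility, kinetic energy, the momenta of Killing fields, and either the generalised helicity ($n$ odd) or the generalised enstrophies ($n$ even). Every local symmetry is equivalent to a point symmetry. This settles Olver's conjecture for plane flow and extends Shevyakov's recent solution in $\R^3$ to all dimensions and metrics. The assumption that the flux is local is then removed. On a closed manifold, every conserved integral whose density involves finitely many spatial derivatives of the velocity is a combination of the classical ones. The same holds in $\R^n$ for translation-invariant densities and compactly supported data, which carries a first-order theorem of Serre to all orders.
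\end{abstract}

\section{Introduction}

An ideal incompressible fluid on an oriented Riemannian manifold $(M,g)$ of dimension $n\ge2$ obeys
\begin{equation}\label{euler}
 F=u_t+\nabla_uu+\nabla p=0,\qquad G=\Div u=0,
\end{equation}
where $u$ is the velocity and $p$ the pressure. Put $m=\lfloor n/2\rfloor$, $K=\frac12|u|^2$, $\omega=du^\flat$ and $\omega_j=\omega^j/j!$. The vorticity two-form $\omega$ and the volume form define a vector field $W$ and a scalar $h$ or $\mu$:
\begin{equation}\label{W}
\begin{array}{lll}
 n=2m+1:&\iota_W\vol=\omega_m,& h=\ip uW;\\[2pt]
 n=2m:&\iota_W\vol=d\mu\wedge\omega_{m-1},& \mu\,\vol=\omega_m .
\end{array}
\end{equation}
For $n=3$, $W$ is the vorticity vector. For $n=2$, $\mu$ is the scalar vorticity. A local conservation law is an identity $D_t\rho+\Div J=0$ on solutions, in which $\rho$ and $J$ depend on $t$, $x$ and finitely many derivatives of $u$ and $p$. The known currents are the following.

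\emph{Kinetic energy.} Here $\rho=K$ and $J=(K+p)u$.

\emph{Killing momenta and incompressibility.} If a vector field $X(t,x)$ and a function $\vartheta(t,x)$ satisfy
\begin{equation}\label{killing}
 \cL_Xg=0,\qquad X_t=\nabla\vartheta,
\end{equation}
then $\rho=\ip Xu$ and $J=\ip Xu u+pX-\vartheta u$ form a current. The field $X_t$ is Killing and closed, hence parallel. In Euclidean space this family comprises angular momentum and the momenta of moving frames. The case $X=0$ is incompressibility, multiplied by a function of time.

\emph{Generalised helicity.} For odd $n$, take $\rho=h$ and $J=hu+(p-K)W$.

\emph{Generalised enstrophies.} For even $n$ and any smooth function $f$, take $\rho=f(\mu)$ and $J=f(\mu)u$.

Helicity in three dimensions goes back to Moreau and Moffatt \cite{Moreau,Moffatt}. The last two families in higher dimensions are due to Serre and Tartar and to Khesin and Chekanov; see \cite{SerreCR,KC} and \cite[\S I.9]{AK}.

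Olver \cite{Olver82} studied the flat equations in two and three dimensions. He conjectured that they have no further conservation laws and no symmetries beyond the point symmetries. Multipliers through second order in $\R^3$ were computed by Cheviakov and Oberlack \cite{CO}. Bihlo and Popovych \cite{BP} reported a check through fourth order for the plane vorticity equation and recorded the conjecture as open. For the Navier--Stokes equations in $\R^3$ the analogous statements were proved by Gusyatnikova and Yumaguzhin \cite{GY}. On curved manifolds, Anco, Dar and Tufail \cite{ADT} classified the kinematic conserved densities of compressible flow. The closest result is that of Shevyakov \cite{Sh}, who recently proved both parts of Olver's conjecture in $\R^3$ at every differential order.

Theorems~\ref{thm:laws} and~\ref{thm:sym} below prove both parts for every $n\ge2$ and every smooth metric. In particular they settle the plane case in the variables $u,p$. Several steps of \cite{Sh} are special to three dimensions. They rely on the cross product, on the absence of transported scalars, and on the irreducibility of the quadratic form $|\xi|^2$. The second property fails in every even dimension, and the third fails in the plane.

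A conserved integral $\int_M\rho\,\vol$ need not obviously come from a local conservation law, because the pressure depends nonlocally on the velocity. Serre \cite{Serre84} classified such integrals in three dimensions when $\rho$ depends on $u$ and $\nabla u$ only; see also \cite{Serre18}. Theorem~\ref{thm:int} treats densities of any order, in any dimension, with no hypothesis on a flux. The uniqueness theorems for helicity in \cite{EPT,KPY} are of another kind, since they assume invariance under all volume-preserving diffeomorphisms. Locality of the density cannot be dropped, as there are nonlocal invariants of a dynamical nature \cite{KKP}.

The following ideas are taken from \cite{Sh}: testing a symmetry on transverse and harmonic covectors, comparing the two responses on their common covectors, using brackets of harmonic gradients, and passing from adjoint symmetries to symmetries. The new steps are Lemma~\ref{lem:scalar} and Proposition~\ref{prop:reduction}, which lower the order without classifying the transported matrices, the description of advected vector fields in Proposition~\ref{prop:advected}, and the Green function argument of Section~\ref{sec:int}.

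Section~\ref{sec:results} contains the statements. Derivative data are described in Section~\ref{sec:data}, the two tests in Section~\ref{sec:tests}, and transported fields in Section~\ref{sec:transport}. The three theorems are proved in Sections~\ref{sec:sym}--\ref{sec:int}.

\section{Local conservation laws, symmetries and conserved integrals}\label{sec:results}

\subsection{Differential functions and identities on solutions}

A \emph{formal solution} at $(t_0,x_0)$ is a pair of Taylor series $(u,p)$ satisfying \eqref{euler} to infinite order. The space of formal solutions is denoted by $\cE$. A \emph{differential function}, or a \emph{local} tensor field, depends smoothly on $t$, $x$ and finitely many derivatives of $u,p$. An identity holds \emph{on solutions} if it holds on $\cE$. The \emph{order} of a differential function is the least order of a function that agrees with it on solutions. The operators $\nabla$, $d$, $\Div$ and $\cL$ are spatial and are formed with total derivatives. Theorems~\ref{thm:laws} and~\ref{thm:sym} hold on a neighbourhood of each point of $\cE$ at which the given functions are defined. Neighbourhoods are shrunk without comment.

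The Lie derivative along the flow is $\cD=D_t+\cL_u$. It commutes with $d$, and
\[
 F^\flat=\cD u^\flat+d(p-K),\qquad \cD\omega=dF^\flat,\qquad \cD\vol=G\,\vol .
\]
On solutions, $\cD$ therefore commutes with $\Div$ and annihilates $\omega$, $\mu$ and $W$. Let $k$ be a constant for odd $n$ and a function of $\mu$ for even $n$. Since $\iota_W\omega=0$ in the first case and $\iota_W\omega=\mu\,d\mu$ in the second,
\begin{equation}\label{kW}
 \cD(kW)=0,\qquad \Div(kW)=0,\qquad \cL_{kW}\omega=0 .
\end{equation}

\subsection{Conservation laws, multipliers and adjoint symmetries}

A current is \emph{trivial} if it becomes identically divergence-free after subtraction of a current that vanishes on solutions. Currents with a trivial difference are \emph{equivalent}. A pair $(\Lambda,\Lambda^0)$ is a \emph{multiplier} of $(\rho,J)$ if $D_t\rho+\Div J=\ip\Lambda F+\Lambda^0G$ for all fields. Every multiplier is an \emph{adjoint symmetry}: it satisfies the adjoint linearised equations, which can be written as
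\begin{equation}\label{adjoint}
 (\cD\Lambda)^\flat+\iota_\Lambda\omega+d\Lambda^0=0,\qquad\Div\Lambda=0\qquad\text{on solutions}.
\end{equation}
Let $\nu,c$ be constants, let $f$ be smooth, and let $X,\vartheta$ satisfy \eqref{killing}. Define
\begin{gather}
 \rho=\nu K+\ip Xu+\rho_*,\qquad J=\rho u+p(\nu u+X)-\vartheta u+J_*,\label{currents}\\
 \Lambda=\nu u+X+kW,\qquad \Lambda^0=\nu(p+K)+\ip Xu-\vartheta+\Lambda^0_*,\label{multipliers}
\end{gather}
where
\[
\begin{array}{lllll}
 n\text{ odd}:&\rho_*=ch,&J_*=c(p-K)W,&k=(m+1)c,&\Lambda_*^0=0;\\[2pt]
 n\text{ even}:&\rho_*=f(\mu),&J_*=0,&k=f''(\mu),&\Lambda_*^0=f(\mu)-\mu f'(\mu).
\end{array}
\]
After a change of $J$ by terms vanishing on solutions, \eqref{multipliers} is a multiplier of \eqref{currents}. For energy and momentum this is the product rule. For the remaining terms it follows from
\begin{align*}
 \cD(h\,\vol)+d[(p-K)\omega_m]&=(m+1)\ip WF\vol-d(u^\flat\wedge F^\flat\wedge\omega_{m-1}),\\
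 \cD(f\,\vol)&=\bigl[f''\ip WF+(f-\mu f')G\bigr]\vol+d(f'F^\flat\wedge\omega_{m-1}).
\end{align*}

\begin{theorem}[Local conservation laws and adjoint symmetries]\label{thm:laws}
Let $n\ge2$ and let $g$ be any smooth metric. Each local conservation current of \eqref{euler} is equivalent to one of the currents \eqref{currents}. Each adjoint symmetry equals one of the pairs \eqref{multipliers} on solutions.
\end{theorem}

\subsection{Local symmetries}

The linearised Euler operator is
\[
 L(v,\pi)=(\sL v+\nabla\pi,\ \Div v),\qquad
 \sL v=D_tv+\nabla_uv+\nabla_vu,\qquad (\sL v)^\flat=\cD v^\flat+\iota_v\omega .
\]
A \emph{local symmetry} is a pair $(r,r^0)$ of differential functions with $L(r,r^0)=0$ on solutions. Let $X^0(t)$, $X(t,x)$, $\varpi(t,x)$ and a constant $\varsigma$ satisfy
\begin{equation}\label{conditions}
 X^0_{tt}=0,\qquad \cL_Xg=2\varsigma g,\qquad \nabla X_t=0,\qquad \nabla\varpi=-X_{tt}.
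\end{equation}
The point symmetry covering the vector field $X^0\partial_t+X$ has the characteristic
\begin{equation}\label{point}
 r=X_t+[u,X]-X^0_tu-X^0u_t,\qquad r^0=2(\varsigma-X^0_t)p-X^0p_t-X(p)+\varpi .
\end{equation}

\begin{theorem}[Local symmetries]\label{thm:sym}
Let $n\ge2$ and let $g$ be any smooth metric. On solutions, the local symmetries of \eqref{euler} are exactly the pairs \eqref{point} subject to \eqref{conditions}.
\end{theorem}

\subsection{Conserved integrals}

Let $\rho$ be a smooth function of $t$ in an open interval, of $x\in M$, and of the value and finitely many spatial derivatives of $u$, defined for all values of these. Put $\cI_t[u]=\int_M\rho\,\vol$.

\begin{theorem}[Conserved integrals]\label{thm:int}
Let $n\ge2$.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $M$ be closed and connected, and let $\cI_t[u(t)]$ be constant along every smooth solution of \eqref{euler}. Then, for all divergence-free $u$,
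\[
 \cI_t[u]=\int_M\bigl(\nu K+\ip Xu+\rho_*\bigr)\vol+\mathrm{const},
\]
with $\nu$ and $\rho_*$ as in \eqref{currents} and a time-independent Killing field $X$.
\item Let $M=\R^n$, and let $\rho$ be independent of $t,x$ and vanish on the zero field. Suppose that $d\cI/dt$, computed from \eqref{euler} with the decaying pressure, vanishes at every compactly supported divergence-free $u$. Then $\cI[u]=\int(\nu K+\rho_*)\,dx$ for all such $u$, with $f(0)=0$ if $n$ is even.
\end{enumerate}
\end{theorem}

Linear momentum does not appear in (b) because it vanishes on those fields.

\subsection{Plan of the proofs}

Call a local vector field $r$ a \emph{velocity symmetry} if
\begin{equation}\label{velsym}
 \Div r=0,\qquad d(\sL r)^\flat=0\qquad\text{on solutions}.
\end{equation}
The velocity component of a local symmetry has this property. The weaker notion, which asks for no local pressure component, is needed for Theorem~\ref{thm:int}.

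The highest derivatives enter $r$ through a transverse matrix $S$ and a harmonic scalar $\Phi$. The transport equation for $S$ makes it commute with an operator that involves the metric, while its trace-free part is equivariant under volume-preserving maps. Hence $S$ is a scalar. This scalar is a value of $\Phi$, and $\Phi$ is constant along complex null geodesics. These facts are incompatible with order above one. An adjoint symmetry $\Lambda$ gives the velocity symmetry $\cD\Lambda$, so it is determined up to an advected vector field. Finally, the gradient of a conserved integral is shown to be local, and the adjoint classification is applied to it.

\section{Derivative data and characteristic directions}\label{sec:data}

\subsection{Free coordinates}

Coordinates are \emph{adapted} at $x_0$ if they are centred there, $\vol=dx^1\wedge\dots\wedge dx^n$ and $g_{ij}(x_0)=\delta_{ij}$. Three standard facts are used in such coordinates.
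\begin{enumerate}[label=(F\arabic*),nosep]
\item For $j\ge1$, the space $V_j$ of divergence-free homogeneous polynomial vector fields of degree $j$ is irreducible under $\mathfrak{sl}(n,\R)$, by Pieri's rule \cite[\S15.3]{FH}. It is therefore spanned by the fields $(\theta\cdot x)^ja$ with $\theta\cdot a=0$.
\item The powers $(\xi\cdot x)^j$ with $\xi\in\C^n$ and $\xi\cdot\xi=0$ span the complex Euclidean harmonic homogeneous polynomials of degree $j$.
\item The equation $\Delta\chi=q$ has a formal solution vanishing to two orders more than $q$, obtained degree by degree. In particular, every homogeneous Euclidean harmonic polynomial is the leading term of a formal harmonic series for $g$.
\end{enumerate}

\begin{lemma}[Free coordinates]\label{lem:free}
Coordinates on $\cE$ are given by $t,x$, the divergence-free spatial jet of $u$, and the derivatives $D_t^lD_x^Ip$ with $I_n\le1$; the latter are said to have level $l$. A derivative of order $N$ is a function of the coordinates of order at most $N$. The derivatives $D_t^lD_x^Ip$ and $D_t^{l+1}D_x^Iu$, for any $I$, involve only levels at most $l$. Changing level zero adds an arbitrary formal harmonic series to $p|_{t=t_0}$.
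\end{lemma}

\begin{proof}
A pair of series is a formal solution if and only if $\Div u=0$ at $t=t_0$ and
\begin{equation}\label{evolution}
 u_t=-\nabla_uu-\nabla p,\qquad \Delta p=-\tr(\nabla u)^2-\Ric(u,u),
\end{equation}
since \eqref{evolution} gives $\cD\Div u=0$. Solve the second equation for $D_n^2p$. Its $l$th time derivative determines the spatial series of $D_t^lp$ from level $l$ and from $u,\dots,D_t^lu$. The first equation then determines $D_t^{l+1}u$. None of these substitutions raises the order.
\end{proof}

\subsection{Symbols and normal form}

For a covector $\zeta=\tau\,dt+\xi$ put $\alpha=\tau+\xi(u)$. The principal symbol of $L$ is
\[
 \sigma(\zeta)(v,\pi)=(\alpha v+\pi\xi^\sharp,\ \xi(v)),\qquad \det\sigma=-\alpha^{n-1}|\xi|^2 .
\]
It is symmetric for the form $\ip v{v'}+\pi\pi'$. This form and $|\xi|^2$ are extended complex bilinearly, and a complex $\xi\neq0$ with $|\xi|^2=0$ is called \emph{null}. A \emph{characteristic pair} consists of $\zeta$ and an element of $\ker\sigma(\zeta)$, in one of the two families
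\begin{equation}\label{families}
\begin{array}{lll}
 \text{transverse:}&\alpha=0,\ \xi\ne0\text{ real},&\ker\sigma=\{(v,0):\xi(v)=0\};\\[2pt]
 \text{harmonic:}&\alpha\ne0,\ \xi\text{ null},&\ker\sigma=\C\,(-\xi^\sharp,\alpha).
\end{array}
\end{equation}

If the constant $a$ satisfies $a+u^n\ne0$, then $\sigma(dx^n+a\,dt)$ is invertible. Near any point of $\cE$, the system \eqref{euler} can thus be solved for the first derivatives with respect to $x^n+at$. Two known properties of systems in such a Cauchy--Kovalevskaya form will be used; see \cite{MA} and \cite[\S4.3]{Olver93}. Proofs on neighbourhoods in jet space, which use only the solved form, are given in \cite[Lemma~3.2 and Proposition~8.1]{Sh}.
\begin{enumerate}[label=(N\arabic*),nosep]
\item If a differential function $q$ vanishes on solutions, its linearisation satisfies $\ell_q=T\circ L$ on $\cE$ for some differential operator $T$.
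\item Every conservation current is equivalent to one with a multiplier. Two currents with multipliers are equivalent if and only if the multipliers agree on solutions.
\end{enumerate}

\subsection{Responses and descent}

Let $q$ have order at most $N\ge1$. Its \emph{response} to a characteristic pair $(\zeta,z)$ is $\sigma_N(\ell_q)(\zeta)z$, where $\sigma_N$ is the symbol of degree $N$. The next lemma adapts \cite[Lemma~3.3]{Sh}.

\begin{lemma}[Descent]\label{lem:descent}
The responses depend only on the restriction of $q$ to $\cE$. If they all vanish, $q$ has order at most $N-1$. If $\nabla q$ has order zero for a scalar $q$, then $q=q(t,x)$ on solutions.
\end{lemma}

\begin{proof}
Two formal solutions that agree through order $N-1$ differ at order $N$ by a homogeneous polynomial solution of the system with frozen coefficients. In adapted coordinates moving with the velocity at the base point, that system is $v_t+\nabla\pi=0$, $\Div v=0$. Every such polynomial solution occurs, since both sets are parametrised by the free coordinates of order $N$. The response is the derivative of $q$ along the solution $(\alpha t+\xi\cdot x)^Nz/N!$, which proves the first claim.

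For a polynomial solution, $\chi=\int_0^t\pi\,dt$ is harmonic in $x$, and $v+\nabla\chi$ is independent of $t$ and lies in $V_N$. By (F1), $V_N$ is spanned by transverse pairs. By (F2), $\chi$ is a combination of powers $(\alpha t+\xi\cdot x)^{N+1}$ with $\xi$ null and $\alpha\ne0$, so $(-\nabla\chi,\chi_t)$ is a combination of harmonic pairs. If all responses vanish, $q$ is therefore independent of the free coordinates of order $N$.

The response of $D_iq$ in degree $N+1$ is $\xi_i$ times that of $q$. If $\nabla q$ has order zero, repeated descent gives $q=q(t,x,u,p)$. The coefficients of the trace-free matrix $\nabla u$ and of $\nabla p$ in $\nabla q$ then give $q_u=0$ and $q_p=0$.
\end{proof}

\section{The two characteristic tests}\label{sec:tests}

Let $r$ be a velocity symmetry of order at most $N\ge1$. Fix a formal solution. In this section functions are complex formal power series at its base point, and $\kappa$ is a formal parameter. The transverse waves below are those of short-wave stability theory \cite{LH}.

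\begin{lemma}[Formal waves]\label{lem:wave}
Let a characteristic pair be given at the base point. There are a phase $\phi$ and a series $z=e^{\kappa\phi}\sum_{j\ge0}\kappa^{-j}z_j$ with $Lz=0$, such that $((\phi_t,d\phi),z_0)$ takes the given value. The phase satisfies $\cD\phi=0$ in the transverse case. In the harmonic case $\phi=\tau(t-t_0)+\phi_0(x)$ with $|d\phi_0|^2=0$.

Write $\xi=d\phi$, $\sigma=\sigma(\phi_t,d\phi)$ and $z_0=(v_0,\pi_0)$. Then $\sigma_N(\ell_r)(\phi_t,d\phi)z_0$ is the velocity part of an element $\tilde z_0\in\ker\sigma$, and for all $y\in\ker\sigma$,
\begin{equation}\label{solvability}
 \ip y{Lz_0}=0,\qquad \ip y{L\tilde z_0}=-\delta_{N1}\,\xi(r)\ip y{(v_0,0)} .
\end{equation}
\end{lemma}

\begin{proof}
The phase equation is solved formally for $\phi_t$ in the transverse case, and for a derivative $\partial_i\phi_0$ with $\xi^i\ne0$ in the harmonic case. One of the series $|\xi|^2$, $\alpha$ is zero and the other is invertible. Hence $\ker\sigma$ is still given by \eqref{families}, and the range of $\sigma$ is the orthogonal complement of its kernel.

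The equation $Lz=0$ means $\sigma z_0=0$ and $\sigma z_{j+1}=-Lz_j$. Thus $z_{j+1}$ exists provided $Lz_j\perp\ker\sigma$, and $z_j$ may be changed by an element of $\ker\sigma$ to arrange this. On the kernel,
\begin{equation}\label{restricted}
\begin{array}{ll}
 \ip{(b,0)}{L(v,0)}=(\cD v^\flat+\iota_v\omega)(b),&\xi(b)=\xi(v)=0;\\[3pt]
 \ip y{L(ay)}=-2\alpha\,\xi^\sharp(a)+a\ip y{Ly},&y=(-\xi^\sharp,\alpha).
\end{array}
\end{equation}
These are transport operators along nonzero vector fields. The required equations therefore have formal solutions with any value at the base point.

Write $z=(v,\pi)$ and $\tilde v=\ell_rz$. This series has degree at most $N$ in $\kappa$, with leading coefficient $\sigma_N(\ell_r)z_0$. By (N1) and \eqref{velsym}, $\Div\tilde v=0$ and the one-form $(\sL\tilde v+\nabla_vr+\nabla_rv)^\flat$ is closed. If a closed series has leading term $\kappa^je^{\kappa\phi}\beta$, then $\xi\wedge\beta=0$, so $\beta=b\xi$. Subtracting $d(\kappa^{j-1}be^{\kappa\phi})$ lowers its degree. Iteration gives a series $\tilde\pi$ of degree at most $N$ with
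\[
 L(\tilde v,\tilde\pi)=-(\nabla_vr+\nabla_rv,\,0)=-e^{\kappa\phi}\bigl[\kappa\,\xi(r)(v_0,0)+O(1)\bigr].
\]
Let $\tilde z_0$ and $\tilde z_1$ be the coefficients of $\kappa^N$ and $\kappa^{N-1}$ in $e^{-\kappa\phi}(\tilde v,\tilde\pi)$. Degree $N+1$ gives $\sigma\tilde z_0=0$. Degree $N$ gives $L\tilde z_0+\sigma\tilde z_1=-\delta_{N1}\xi(r)(v_0,0)$, and pairing with $y$ removes $\tilde z_1$.
\end{proof}

\subsection{Harmonic test}

By the lemma, for null $\xi$ there is a scalar $\Phi$ with
\begin{equation}\label{Phi}
 \sigma_N(\ell_r)(\tau,\xi)(-\xi^\sharp,\alpha)=-\Phi\,\xi^\sharp,\qquad \Phi=\sum_{j=0}^{N+1}\Phi_j\tau^j .
\end{equation}
The polynomial form follows on division by a nonzero component of $\xi^\sharp$, and \eqref{Phi} extends to $\alpha=0$. Each $\Phi_j$ is a differential function of order at most $N$ that depends rationally on the null covector. The total derivative along the geodesic flow,
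\[
 \cX=g^{ij}\xi_jD_i-\tfrac12(\partial_ig^{jl})\,\xi_j\xi_l\,\frac{\partial}{\partial\xi_i},
\]
annihilates $|\xi|^2$. It therefore acts on such functions on the null cone.

\begin{proposition}[Harmonic transport]\label{prop:harmonic}
On the null cone, $\cX\Phi_j=0$ for all $j$.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:wave}, $z_0=ay$ and $\tilde z_0=\Phi ay$, with $y=(-\xi^\sharp,\alpha)$ and $a$ invertible. The right side of the second identity in \eqref{solvability} is a multiple of $|\xi|^2=0$. Subtracting $\Phi$ times the first identity and using \eqref{restricted} gives $\xi^\sharp(\Phi)=0$, where $\Phi$ is evaluated at $\xi=d\phi_0$. By the differentiated phase equation this derivative is $\cX\Phi$. The constant $\tau$ is arbitrary apart from one value.
\end{proof}

\subsection{Transverse test}

For real $\xi\ne0$, let $V(\xi)$ be the block of $\sigma_N(\ell_r)(-\xi(u),\xi)$ that acts on velocities. It is a homogeneous polynomial of degree $N$, and it preserves $\ker\xi$ by Lemma~\ref{lem:wave}. The space $\Pi_\xi=T_x^*M/\R\xi$ is dual to $\ker\xi$. Let $B_g:\Pi_\xi\to\ker\xi$ be the inverse of $v\mapsto[v^\flat]$, and put
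\[
 S=B_g^{-1}V(\xi)B_g\in\operatorname{End}\Pi_\xi,\qquad \omega_\xi:\ker\xi\to\Pi_\xi,\quad v\mapsto[\iota_v\omega].
\]
Lie derivatives of objects depending on $\xi$ are taken along the cotangent lift of the vector field.

\begin{proposition}[Transverse transport]\label{prop:transverse}
On solutions, $\cD S+[\omega_\xi B_g,S]=-\delta_{N1}\,\xi(r)\,\Id$.
\end{proposition}

\begin{proof}
Along the transverse phase, $\cD\xi=0$. With $a=[v_0^\flat]$, the identities \eqref{solvability} and \eqref{restricted} read
\[
 \cD a+\omega_\xi B_ga=0,\qquad \cD(Sa)+\omega_\xi B_gSa=-\delta_{N1}\,\xi(r)\,a .
\]
The value of $a$ at the base point is arbitrary.
\end{proof}

\section{Transported fields}\label{sec:transport}

\subsection{Equivariance}

Let $S[\omega]$ depend on $t$, $x$, a finite spatial jet of a closed two-form $\omega$, and possibly a real covector $\xi\neq0$. Denote its linearisation in $\omega$ by $S'$, and put
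\[
 \mathscr L_ZS=\cL_Z(S[\omega])-S'[\omega](\cL_Z\omega).
\]
Call $S$ \emph{natural} if $\mathscr L_ZS=0$ for every divergence-free $Z$. In that case $S[\gamma^*\omega]=\gamma^*S[\omega]$ whenever $\gamma$ is the flow of such a field for a short time. The proof of the next result follows the first three steps of \cite[Proposition~5.1]{Sh}.

\begin{proposition}[Transported fields are natural]\label{prop:natural}
Let $S$ be a differential function, possibly depending on $\xi$, with values in $\R$, $TM$ or $\operatorname{End}\Pi_\xi$. Suppose that $\cD S=\mathcal KS$ on solutions, where the linear map $\mathcal K$ depends only on $x$, $\xi$ and the value of $\omega$. Then $S=S[\omega]$ is natural and $\partial_tS=\mathcal KS$.
\end{proposition}

\begin{proof}
\emph{1. Pressure and velocity.} Suppose that $S$ involves the levels up to $l\ge0$ of Lemma~\ref{lem:free}. Level $l+1$ enters $\cD S-\mathcal KS$ only through $D_tS$. It does so linearly, with the derivatives of $S$ in level $l$ as coefficients, so these derivatives vanish. By induction $S$ involves no pressure coordinate.

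The pressure now enters only through $u_t=-\nabla_uu-\nabla p$. Varying level zero shows that the derivative of $S$ with respect to $u$ vanishes along every formal harmonic gradient. By (F3), the linear map from divergence-free jets of $u$ to jets of closed two-forms is onto, and its kernel consists of jets of harmonic gradients. Hence $S=S[\omega]$.

\emph{2. Harmonic gradients.} Since $D_t\omega=-\cL_u\omega$, the hypothesis becomes
\begin{equation}\label{control}
 \partial_tS+\mathscr L_uS=\mathcal KS .
\end{equation}
Adding a small harmonic gradient $Z$ to $u$ leaves $\omega$ unchanged. Therefore $\mathscr L_ZS=0$ for all such $Z$.

\emph{3. All divergence-free fields.} Fix $x_0$. Formal divergence-free fields vanishing at $x_0$ act on jets of closed forms at $x_0$, on covectors and on the values of $S$, and $\mathscr L_Z$ is the induced action on $S$. Those with $\mathscr L_ZS=0$ thus form a Lie algebra $\mathfrak h$. It contains all fields vanishing to sufficiently high order.

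Let $U_j\subset V_j$ consist of the terms of degree $j$ of the elements of $\mathfrak h$ that have no lower terms. By Step~2 and (F3), $U_j$ contains the Euclidean harmonic gradients of degree $j$. In particular $U_1$ contains the trace-free symmetric matrices and their commutators, so $U_1=\mathfrak{sl}(n,\R)$. Since $[U_1,U_j]\subset U_j\ne0$, (F1) gives $U_j=V_j$. Removing leading terms one at a time shows that $\mathfrak h$ contains every divergence-free field vanishing at $x_0$. A general divergence-free field is the sum of such a field and a harmonic gradient. So $S$ is natural, and \eqref{control} gives $\partial_tS=\mathcal KS$.
\end{proof}

\subsection{Advected vector fields}

\begin{proposition}[Advected vector fields]\label{prop:advected}
Let $U$ be a local vector field with $\cD U=0$ on solutions. Near each point of $\cE$, $U=kW$, where $k$ is constant for odd $n$ and a smooth function of $\mu$ for even $n$. If $M$ is connected and $U$ is defined on all of $\cE$ over a time interval, the same formula holds globally.
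\end{proposition}

\begin{proof}
By Proposition~\ref{prop:natural}, $U=U[\omega]$ is natural and independent of $t$.

\emph{1. Direction.} The jets with $W\ne0$, and also $\mu\ne0$ if $n$ is even, are dense. Represent such a jet by a smooth closed form. The theorems of Darboux and Carath\'eodory give coordinates $y$ centred at the point with $\omega=\sum_{i=1}^mdy^{2i-1}\wedge dy^{2i}$ and
\[
 \vol=dy^1\wedge\dots\wedge dy^n\quad(n\text{ odd}),\qquad \mu=\mu(0)+y^{n-1}\quad(n\text{ even}).
\]
In both cases $W$ is a multiple of $\partial_n$. Let $R=\sum_{i=1}^m(y^{2i-1}\partial_{2i}-y^{2i}\partial_{2i-1})$, with the term $-y^n\partial_{n-1}$ omitted when $n$ is even. This linear field preserves $\omega$ and $\vol$, so $[R,U]=0$ by naturality. The kernel of its matrix is $\R\partial_n$, and hence $U$ is parallel to $W$ at the origin. By continuity, $U=kW$ on $\{W\ne0\}$ with a smooth natural scalar $k$.

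\emph{2. The differential of $k$.} Stay at the same jet. The translations $\partial_i$ preserve $\omega$ and $\vol$, except for $\partial_{n-1}$ when $n$ is even. By naturality, $d(k[\omega])$ at the origin is zero for odd $n$, and is a multiple $\lambda\,d\mu$ for even $n$.

Every closed two-form $d\beta$ equals $\cL_Z\omega$ near the origin for some divergence-free $Z$. For odd $n$, change $\beta$ by a differential so that $\beta(\partial_n)=0$, solve $\iota_Z\omega=\beta$, and correct the divergence by adding a multiple of $\partial_n$ to $Z$. For even $n$, solve $\iota_Z\omega=\beta+d\varphi$. The function $\varphi$ contributes $\pm\mu^{-1}\partial_n\varphi$ to $\Div Z$, so it can be chosen to make $\Div Z=0$.

Naturality gives $k'(d\beta)=Z(k[\omega])$. At the origin this is zero for odd $n$, and is $\lambda Z(\mu)=\lambda\mu'(d\beta)$ for even $n$. On the part $\{W\ne0\}$ of jet space, $k$ is therefore locally constant for odd $n$. For even $n$ its differential is proportional to that of $\mu$, by continuity also where $\mu=0$.

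\emph{3. Degenerate jets.} Use an oriented orthonormal frame. Take a neighbourhood that is a product of a ball in $x$, a connected neighbourhood of the value of $\omega$, and a convex set of derivative coordinates. For odd $n$, $W=0$ means $\operatorname{rank}\omega\le2m-2$. This is a union of submanifolds of codimension at least three, and it does not disconnect the neighbourhood. So $k$ is constant.

Let $n$ be even. On $\{W\ne0\}$ one has $\omega_{m-1}\ne0$, so $\mu$ is a submersion there. It suffices to show that each value of $\mu$ on the neighbourhood is attained on a nonempty connected subset of $\{W\ne0\}$. Fix a value of $\omega$ with $\omega_{m-1}\ne0$. Adding $d((\theta\cdot x)^2a)$ to $\omega$, with a constant one-form $a$, changes $d\mu$ by $2\,{*}(\theta\wedge a\wedge\omega_{m-1})\,\theta$. Hence $d\mu$ can be varied arbitrarily. As $\theta\mapsto\theta\wedge\omega_{m-1}$ has rank at least two, $W=0$ removes an affine subspace of codimension at least two from the derivative coordinates. It remains to consider the level sets of the Pfaffian $\mu$ among the values with $\omega_{m-1}\ne0$.

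Let the kernel of the given value of $\omega$ have dimension $2l$. If $l=0$, then $\mu$ can be used as a coordinate. If $l\ge1$, a rescaled Schur complement provides coordinates that include a skew $2l\times2l$ matrix $C$, zero at the given value, with $\mu=\pm\operatorname{Pf}C$. The condition $\omega_{m-1}\neq0$ becomes $\operatorname{rank}C\ge2l-2$. Take the neighbourhood $\|C\|<\epsilon$ in operator norm, with the other coordinates in a ball. Such a $C$ is $SO(2l)$-conjugate to a block-diagonal matrix with entries $c_1,\dots,c_{l-1}\in(0,\epsilon)$ and $|c_l|<\epsilon$. For a fixed product $c_1\cdots c_l$ of modulus less than $\epsilon^l$, the vector $(\log c_1,\dots,\log c_{l-1})$ ranges over a nonempty convex set. The level sets are thus nonempty and connected, and $k=k(\mu)$ is smooth.

In both parities, $U=kW$ extends to $\{W=0\}$ by density. The global statement follows from the same argument, with $l=m$ and $\epsilon=\infty$ in the even case.
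\end{proof}

\section{Local symmetries}\label{sec:sym}

Let $r$ be a velocity symmetry of order at most $N\ge1$, and put $w=-\xi(u)$.

\subsection{The transverse response is scalar}

\begin{lemma}[Scalar response]\label{lem:scalar}
One has $S=s\,\Id$, where $s$ is a homogeneous polynomial of degree $N$ in $\xi$. Moreover,
\begin{equation}\label{link}
 \cD s=-\delta_{N1}\,\xi(r),\qquad s=\sum_j\Phi_jw^j\quad\text{for null }\xi .
\end{equation}
\end{lemma}

\begin{proof}
Write $S=s\,\Id+S_0$ with $\tr S_0=0$. Proposition~\ref{prop:transverse} gives the first identity in \eqref{link} and $\cD S_0=-[\omega_\xi B_g,S_0]$. For $n=2$ the space $\Pi_\xi$ is a line, so $S_0=0$.

Let $n\ge3$. By Proposition~\ref{prop:natural}, $S_0$ is natural and $\partial_tS_0=-[\omega_\xi B_g,S_0]$. The left side is natural too. The identity therefore persists, at the same $\omega$ and $\xi$, when $g$ is replaced by $\gamma^*g$. Here $\gamma\in SL(n,\R)$ is near the identity and acts linearly in adapted coordinates. The maps $B_{\gamma^*g}$ fill a neighbourhood of $B_g$ among the symmetric maps $\Pi_\xi\to\ker\xi$. Hence $[\omega_\xi B,S_0]=0$ for every symmetric $B$. The choice $B=b\otimes b$ gives
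\[
 a(b)\,S_0\omega_\xi b=(S_0a)(b)\,\omega_\xi b,\qquad a\in\Pi_\xi,\quad b\in\ker\xi .
\]
So every $b$ with $\omega_\xi b\ne0$ is an eigenvector of the transpose of $S_0$. Where $\omega_\xi\ne0$ these vectors are dense, so $S_0$ is scalar and hence zero. Since $\omega_\xi\ne0$ on a dense set, $S_0=0$ everywhere.

Thus $V(\xi)v=sv$ for the vectors $v=\xi_j\partial_i-\xi_i\partial_j$. All the products $s\xi_j$ are then polynomials, and so is $s$. The identities extend to complex $\xi\ne0$, for which these vectors span $\ker\xi$. If $\xi$ is null, $\xi^\sharp\in\ker\xi$ and $V(\xi)\xi^\sharp=s\xi^\sharp$. Comparison with \eqref{Phi} at $\tau=w$ completes the proof.
\end{proof}

\subsection{Orders above one}

\begin{proposition}[Reduction to first order]\label{prop:reduction}
A velocity symmetry has order at most one.
\end{proposition}

\begin{proof}
Let $N\ge2$. Then $\cD s=0$, so $s=s[\omega]$ is natural by Proposition~\ref{prop:natural}.

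\emph{Step 1: $\cX s=0$ on the null cone.} Fix a null $\xi$. The quantity $\cX w=-\xi(\nabla_{\xi^\sharp}u)$ is nonzero for a dense set of jets. There put $\mathcal T=(\cX w)^{-1}\cX$. By \eqref{link} and Proposition~\ref{prop:harmonic},
\begin{equation}\label{derivatives}
 \mathcal T^js=(\partial_\tau^j\Phi)|_{\tau=w}\qquad(j\ge0).
\end{equation}
In particular $\mathcal T^ls=0$ for $l=N+2$. On the other hand,
\[
 \mathcal T^ls=-\frac{(\cX s)(\cX^lw)}{(\cX w)^{l+1}}+\cdots,
\]
where the omitted terms contain only the $\cX^js$ and the $\cX^jw$ with $j<l$. Add to $u$ the gradient of a formal harmonic series with leading term $\epsilon\operatorname{Re}(\bar\xi\cdot x)^{l+1}$. This does not change the jet of $\omega$, the $\cX^js$, or the $\cX^jw$ with $j<l$. It changes $\cX^lw$ by $-\frac12\epsilon(l+1)!\,(\bar\xi\cdot\xi)^{l+1}\ne0$. Hence $\cX s=0$, and continuity extends this to all jets.

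\emph{Step 2: $s=0$.} By naturality, Step~1 remains valid when the metric defining $\cX$ and the cone is replaced by $\gamma^*g$, for a short-time flow $\gamma$ of a divergence-free field. In adapted coordinates take the field $(\theta\cdot x)^2a$, with real $\theta,a$ and $\theta\cdot a=0$. Its flow preserves $g(x_0)$. It changes $(\partial_ig^{jl})\xi_j\xi_l$ at $x_0$ at the rate $-4\theta_i(\theta\cdot\xi)(a\cdot\xi)$. Therefore
\[
 (\theta\cdot\xi)(a\cdot\xi)\,\theta_i\frac{\partial s}{\partial\xi_i}=0\qquad\text{for null }\xi .
\]
A null $\xi$ is not a multiple of a real covector. For a dense set of $\theta$, one can thus choose $a$ so that the first two factors are nonzero. So $\partial s/\partial\xi=0$ on the null cone, and $s=0$ there by homogeneity. Now take $\gamma\in SL(n,\R)$ near the identity. The polynomial $s$ vanishes on the null cones of all the metrics $\gamma^*g$, whose union contains an open subset of $\C^n$. Hence $s=0$.

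\emph{Step 3: descent.} By \eqref{derivatives}, $\Phi=0$ where $\cX w\ne0$, and so everywhere. Both responses of $r$ vanish, and Lemma~\ref{lem:descent} lowers its order.
\end{proof}

\subsection{First order}

\begin{proposition}[Velocity symmetries]\label{prop:first}
Every velocity symmetry has the form $r=\cD(X-X^0u)$, where $X^0=X^0(t)$, $X=X(t,x)$, and $\cL_Xg=2\varsigma g$ with $\varsigma$ constant. For any such data,
\begin{equation}\label{remainder}
 \sL r+\nabla\bigl[2(\varsigma-X^0_t)p-X^0p_t-X(p)\bigr]=2\nabla_uX_t-X^0_{tt}u+X_{tt}\qquad\text{on solutions}.
\end{equation}
\end{proposition}

\begin{proof}
Take $N=1$. Then $s=\xi(\Xi)$ for a local vector field $\Xi$, and \eqref{link} gives $r=-\cD\Xi$.

\emph{Step 1: the $\Phi_j$ do not depend on the fields.} Use an orthonormal frame, in which the null cone is independent of $x$. Write $q=\Phi_j$ as a function of $t,x,\xi,u,p,p_t$, $A=\nabla u$ and $b=\nabla p$, and consider $\cX q=0$. The second spatial derivatives of $u$, the covector $dp_t$ and the trace-free part of $\nabla^2p$ can be varied independently. Adding $(\theta\cdot x)^2a\in V_2$ to $u$ gives $(\theta\cdot\xi)\,q_A[a\otimes\theta]=0$, so $q_A=0$. Varying $dp_t$ gives $q_{p_t}=0$.

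The Hessian of $p$ enters through $\nabla^2p\,(q_b,\xi^\sharp)$, which must therefore equal $\lambda\Delta p$ for a scalar $\lambda$ of order at most one. By \eqref{evolution}, the only term of $\cX q$ quadratic in $A$ is then $-\lambda\tr A^2$. So $\lambda=0$, and hence $q_b=0$. The coefficients of $A$ and $b$ now give $q_u=0$ and $q_p=0$.

\emph{Step 2: the form of $\Xi$.} Null covectors span $\C^n$, so $\Xi=\Xi(t,x,u)$ by \eqref{link} and Step~1. The first-order part of $r=-\cD\Xi$ is $-\Xi_u(u_t+\nabla_uu)+\nabla_\Xi u$. Substitution in \eqref{Phi} gives, for null $\xi$,
\[
 \Xi_u\xi^\sharp=\lambda\xi^\sharp,\qquad \Phi=\xi(\Xi)-\alpha\lambda,\qquad \lambda=-\Phi_1 .
\]
Since $\Phi$ and $\lambda$ do not depend on $u$, differentiation in $u$ gives $\xi\circ\Xi_u=\lambda\xi$. The real matrix $\Xi_u$ and its transpose thus agree on all null vectors. So $\Xi_u$ is symmetric and $\lambda$ is real. The real and imaginary parts of $\xi^\sharp$, which can be any orthonormal pair, are eigenvectors with the same eigenvalue. Hence $\Xi_u=X^0\,\Id$ and $\Xi=X^0u-X$, where $X^0$ and $X$ depend only on $(t,x)$.

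\emph{Step 3: the determining equations.} The equation $\Div r=0$ reads $\cD[u(X^0)-\Div X]=0$. The coefficient of $\nabla p$ gives $\nabla X^0=0$, and then $\Div X$ is a constant $n\varsigma$. Thus $r$ is given by \eqref{point}. Apply $D_t$ and $\cL_X$ to the momentum equation, and put $H=\cL_Xg$, regarded as an endomorphism. On solutions this yields
\begin{align*}
 \sL(-X^0u_t-X^0_tu)&=\nabla(X^0p_t+2X^0_tp)-X^0_{tt}u,\\
 \sL(X_t+[u,X])&=\nabla(X(p))-H\nabla p+(\cL_X\nabla)(u,u)+2\nabla_uX_t+X_{tt}.
\end{align*}
The Hessian of $p$ enters $d(\sL r)^\flat=0$ only through its commutator with $H$. So $H$ commutes with all trace-free symmetric matrices and is scalar. Since $\tr H=2n\varsigma$, one has $\cL_Xg=2\varsigma g$ and $\cL_X\nabla=0$. The sum of the two displayed identities is \eqref{remainder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $(r,r^0)$ be a local symmetry, with $r$ as in Proposition~\ref{prop:first}. Let $\varpi$ be the difference between $r^0$ and the bracket in \eqref{remainder}. Then
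\[
 \nabla\varpi=X^0_{tt}u-2\nabla_uX_t-X_{tt}
\]
has order zero, so $\varpi=\varpi(t,x)$ by Lemma~\ref{lem:descent}. The coefficient of $u$ gives $2\nabla X_t=X^0_{tt}\,\Id$. Its trace and $\Div X_t=0$ give $X^0_{tt}=0$, and \eqref{conditions} follows. Conversely, under \eqref{conditions} the pair \eqref{point} is a symmetry, by \eqref{remainder} and $\Div r=\cD(n\varsigma)=0$.
\end{proof}

\section{Adjoint symmetries and conservation currents}\label{sec:adj}

The next proposition does not assume that $\Lambda^0$ is local.

\begin{proposition}[Adjoint vector fields]\label{prop:adjoint}
Let a local vector field $\Lambda$ satisfy
\begin{equation}\label{weak}
 \Div\Lambda=0,\qquad d\bigl[(\cD\Lambda)^\flat+\iota_\Lambda\omega\bigr]=0\qquad\text{on solutions}.
\end{equation}
Then $\Lambda=\nu u+X+kW$ near each point of $\cE$. Here $\nu$ is constant, $X(t,\cdot)$ is Killing with $dX_t^\flat=0$, and $k$ is as in Proposition~\ref{prop:advected}. If $M$ is connected and $\Lambda$ is defined on all of $\cE$ over a time interval, this holds globally.
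\end{proposition}

\begin{proof}
Put $r=\cD\Lambda$. Then $\Div r=0$ and $dr^\flat=-\cL_\Lambda\omega$. Since $\cD\omega=0$,
\[
 d(\sL r)^\flat=\cD\,dr^\flat+\cL_r\omega=-\cL_{\cD\Lambda}\omega+\cL_r\omega=0 .
\]
So $r$ is a velocity symmetry, and $r=\cD(X-X^0u)$ by Proposition~\ref{prop:first}. The field $\Lambda-X+X^0u$ is advected and equals $kW$ by Proposition~\ref{prop:advected}. Taking the divergence and using \eqref{kW} gives $\varsigma=0$, so $X$ is Killing. Now compute $dr^\flat$ from \eqref{point}, and $\cL_\Lambda\omega$ from \eqref{kW} and $\cL_u\omega=-D_t\omega$:
\[
 dr^\flat=dX_t^\flat-X^0_t\omega-\cL_X\omega-X^0D_t\omega,\qquad
 -\cL_\Lambda\omega=-\cL_X\omega-X^0D_t\omega .
\]
Hence $dX_t^\flat=X^0_t\omega$. As $\omega$ is a free variable, $X^0=-\nu$ is constant and $dX_t^\flat=0$.

The decomposition is unique. Indeed, the value of $u$ can be varied with the jet of $\omega$ fixed, and $W$ can be varied with $t$, $x$ and, for even $n$, $\mu$ fixed. The fibres of $\cE$ are connected, so in the global case $\nu$ and $X$ are globally defined. The global part of Proposition~\ref{prop:advected} then applies to $\Lambda-\nu u-X$.
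\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
An adjoint symmetry $(\Lambda,\Lambda^0)$ satisfies \eqref{weak}. In Proposition~\ref{prop:adjoint}, choose $\vartheta$ with $\nabla\vartheta=X_t$, and choose $c$ or $f$ with $k=(m+1)c$ or $k=f''$. The resulting pair \eqref{multipliers} is an adjoint symmetry with the same $\Lambda$. By \eqref{adjoint}, the difference of the two scalar components has zero gradient. By Lemma~\ref{lem:descent} it is a function of $t$, which can be absorbed into $\vartheta$.

By (N2), a conservation current is equivalent to one with a multiplier. That multiplier is an adjoint symmetry, so it agrees on solutions with a pair \eqref{multipliers}. By (N2) again, the current is equivalent to \eqref{currents}.
\end{proof}

\section{Conserved integrals}\label{sec:int}

Let $\cI$ be as in Theorem~\ref{thm:int}. In case (b), all fields $u$ and their variations have compact support. Let $E[u]$ be the Euler--Lagrange vector field of $\rho$. Its linearisation $E'[u]$ is formally self-adjoint. In case (b), subtract $\ip{E[0]}u$ from $\rho$. This changes neither $\cI$ nor the hypothesis, since $p=O(|x|^{-n})$, and it makes $E[u]$ compactly supported. Put
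\[
 \Theta=dE^\flat,\qquad \Lambda=E-\nabla\Delta^{-1}\Div E .
\]
The two-form $\Theta=d\Lambda^\flat$ is local. The field $\Lambda$ is the gradient of $\cI$ on divergence-free fields, and the task is to show that it is local as well.

Let $\cG(x,y)$ be the symmetric kernel of $\Delta^{-1}$. For $x\ne y$, $\Delta_x\cG$ is a constant. An operator in $y$ that annihilates constants therefore turns $\cG$ into a harmonic function of $x$, and vice versa. Call $v$ \emph{exact} if $v^\flat=d^*\beta$ for a compactly supported two-form $\beta$. Any two finite divergence-free jets at distinct points are realised by one exact field.

\subsection{The far-field identity}

For vector fields $a,b$, let $\cB(a,b)$ be the exterior derivative of the one-form $\ip{\nabla_{\!\cdot}\,a}b$:
\begin{equation}\label{B}
 \cB(a,b)_{ij}=\nabla_ib^l\nabla_ja_l-\nabla_jb^l\nabla_ia_l+b^l(\nabla_i\nabla_j-\nabla_j\nabla_i)a_l .
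\end{equation}
The last term is a curvature term, so $\cB$ depends only on the first jets of $a$ and $b$. Suppose that $\psi$ is harmonic and that $\cB(a,\nabla\psi)(x)=0$ for all formal harmonic gradients $a$ vanishing at $x$. Then $\nabla^2\psi(x)$ commutes with all trace-free symmetric matrices and is trace-free, so
\begin{equation}\label{hessian}
 \nabla^2\psi(x)=0 .
\end{equation}
At a fixed time, define two operators from functions to two-forms by
\[
 \sA[u]\chi=\Theta'[u](\nabla\chi),\qquad \sB[u]\chi=\cB(u,\nabla\chi).
\]

\begin{lemma}[Far-field identity]\label{lem:far}
For every divergence-free $u$ with pressure $p=-\Delta^{-1}\Div\nabla_uu$,
\begin{equation}\label{star}
 \partial_t\Theta-\Theta'[u](\nabla_uu+\nabla p)+\cL_u\Theta=2\cB(u,\Lambda).
\end{equation}
For $x\ne y$ and arbitrary divergence-free jets of $u$ at $x$ and at $y$,
\begin{equation}\label{far}
 \sA_x\sB_y\,\cG(x,y)+\sB_x\sA_y\,\cG(x,y)=0 .
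\end{equation}
\end{lemma}

\begin{proof}
In case (a), a smooth solution passes through every $u$ at every time \cite{EM}. In both cases, therefore, $\partial_t\cI_t[u]=\int\ip E{\nabla_uu+\nabla p}$. Differentiate along a divergence-free $v$ and use the self-adjointness of $E'$. It follows that the one-form
\[
 \bigl[\partial_tE-E'(\nabla_uu+\nabla p)\bigr]^\flat+\cL_u\Lambda^\flat-2\ip{\nabla_{\!\cdot}\,u}\Lambda
\]
is orthogonal to all such $v$. It is therefore closed, which is \eqref{star}.

Now vary $u$ by $v^\flat=d^*\beta$, where $\beta$ vanishes near $x$. Near $x$ only $p$ and $\Lambda$ change, at rates $\chi$ and $-\nabla\psi$. Integration by parts gives
\begin{equation}\label{variations}
\begin{aligned}
 \chi&=-\Delta^{-1}\Div(\nabla_uv+\nabla_vu)=2\int\ip{\sB_y\cG}{\beta(y)}\,dy,\\
 \psi&=\Delta^{-1}\Div E'v=-\int\ip{\sA_y\cG}{\beta(y)}\,dy .
\end{aligned}
\end{equation}
The variation of \eqref{star} is $\sA_x\chi=2\sB_x\psi$. Since $\beta$ is arbitrary, \eqref{far} follows.
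\end{proof}

\subsection{Independence of harmonic gradients}

\begin{proposition}[Harmonic gradients]\label{prop:A}
For every divergence-free jet $u$ and every formal harmonic series $\chi$, $\sA[u]\chi=0$.
\end{proposition}

\begin{proof}
Call a pair $(\chi,\psi)$ of harmonic germs at $x$ \emph{admissible} if $\sA[u]\chi=\sB[u]\psi$ near $x$ for all divergence-free jets $u$. Admissible pairs form a vector space. It contains $(1,0)$ and, by \eqref{far}, the components of $(\sB_y\cG,-\sA_y\cG)$ for every $y\ne x$ and every jet at $y$.

\emph{Step 1: every finite harmonic jet occurs as the jet of $\chi$.} Let a distribution $\lambda$ supported at $x$ annihilate all admissible $\chi$. Put $\varphi(y)=\lambda(\cG(\cdot,y))$. Since $\lambda(1)=0$, one has $\Delta\varphi=\lambda$ as distributions. Away from $x$, $\sB[u]\varphi=0$ for all $u$, so $\nabla^2\varphi=0$ by \eqref{hessian}. In case (a), $\varphi$ is then bounded and harmonic on $M\setminus\{x\}$, so it extends harmonically to $M$ and is constant. In case (b) it is affine and decays, so it is zero. Thus $\lambda=\Delta\lambda'$ for a distribution $\lambda'$ supported at $x$, and $\lambda$ annihilates every formal harmonic series. The claim follows by duality.

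\emph{Step 2: on harmonic functions, $\sA$ has order at most two.} Let $(\chi_1,\psi_1)$ and $(\chi_2,\psi_2)$ be admissible. Differentiate the defining identity of one pair with respect to $u$, along the harmonic gradient from the other. The second derivative $\Theta''$ is symmetric, so
\begin{equation}\label{symmetric}
 \cB(\nabla\chi_2,\nabla\psi_1)=\Theta''[u](\nabla\chi_1,\nabla\chi_2)=\cB(\nabla\chi_1,\nabla\psi_2).
\end{equation}
If $\nabla\chi_1$ and $\nabla^2\chi_1$ vanish at $x$, the right side vanishes there. Step~1 and \eqref{hessian} give $\nabla^2\psi_1(x)=0$. Since $\nabla\chi_2(x)$ is arbitrary, the curvature term of $\cB(\,\cdot\,,\nabla\psi_1)$ vanishes at $x$ too. Hence $\sA[u]\chi_1=\sB[u]\psi_1=0$ at $x$ for all $u$. By Step~1, on harmonic functions $\sA[u]$ agrees with a second-order operator with smooth coefficients that involves only the gradient and the trace-free Hessian. Let $\mathsf a(\xi)$ be its symbol of degree two.

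\emph{Step 3: the order is at most one.} The second-order operator may replace $\sA$ in \eqref{far}, because $\sB_y\cG$ is harmonic in $x$ and $\sB_x\cG$ is harmonic in $y$. Let $\Gamma$ be the Euclidean fundamental solution. The function $\cG$ is the kernel of a classical pseudodifferential operator with principal symbol $-|\xi|^{-2}$. Hence, in adapted coordinates and for $z\ne0$, as $\epsilon\to0$,
\[
 \epsilon^{n+2}(\partial_x^I\partial_y^{I'}\cG)(\epsilon z,0)\longrightarrow
 \begin{cases}\partial^{I+I'}\Gamma(z),&|I|=|I'|=2,\\ 0,&|I|+|I'|<4.\end{cases}
\]
Use one smooth field $u$ at both points, and let $\mathsf b(\xi)=\xi\wedge\xi(\nabla_{\!\cdot}\,u)$ be the symbol of $\sB[u]$. The limit of \eqref{far} is $P(\partial)\Gamma=0$ away from the origin, where $P=\mathsf a\otimes\mathsf b+\mathsf b\otimes\mathsf a$. So $P(\partial)\Gamma=Q(\partial)\delta$ for a polynomial $Q$, and applying $\Delta$ gives $P=|\xi|^2Q$. For each null $\xi$, either $\mathsf a(\xi)$ or $\mathsf b(\xi)$ is therefore zero. Since $\mathsf b(\xi)\ne0$ for a dense set of jets, $\mathsf a(\xi)=0$ for all jets. By (F2), $\sA[u]\chi(x)$ depends only on $\nabla\chi(x)$ when $\chi$ is harmonic.

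\emph{Step 4: conclusion.} If $\nabla\chi_2(x)=0$, then $\sA[u]\chi_2(x)=0$ for all $u$ by Step~3. The middle term of \eqref{symmetric} then vanishes at $x$. By \eqref{hessian}, $\nabla^2\psi_1(x)=0$ for every admissible pair. A pair admissible at $x$ is admissible at nearby points, so $\nabla\psi_1$ is parallel near $x$. Consequently $\sA[u]\chi_1=\sB[u]\psi_1=d\,d\ip u{\nabla\psi_1}=0$, and Step~1 finishes the proof.
\end{proof}

\subsection{Locality of the gradient}

\begin{proposition}[Locality]\label{prop:local}
There is a local vector field $\Lambda_0$, defined on all of $\cE$ over the given time interval and satisfying \eqref{weak}, that equals $\Lambda[u]$ for every exact $u$.
\end{proposition}

\begin{proof}
Let $v^\flat=d^*\beta$ vanish near $x$. The first claim is that $\Lambda'[u]v$ vanishes at $x$. If $\beta$ itself vanishes near $x$, this follows from \eqref{variations} and Proposition~\ref{prop:A}, because $\nabla_x\cG$ is harmonic in $y$. In general $\beta$ is coclosed near $x$. For $n\ge3$ it equals $d^*\gamma$ near $x$ for a compactly supported three-form $\gamma$, and $d^*\gamma$ can be subtracted without changing $v$. For $n=2$ it is a constant multiple of $\vol$ near $x$, and on a closed surface that multiple can be subtracted. In $\R^2$, subtract the same multiple of $\eta(y/R)\,\vol$, where $\eta$ is a cut-off function equal to one near zero. The corresponding field $v_R$ has $\Div E'[u]v_R=O(R^{-2})$, supported in an annulus of radius comparable to $R$. It contributes $O(R^{-1})$ to $\Lambda'[u]v$ at $x$, and the claim follows as $R\to\infty$.

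Integration along segments shows that, for exact $u$, the value $\Lambda[u](x)$ depends only on the germ of $u$ at $x$. By Schauder estimates this value is continuous in a $C^l$ norm of $u$, where $l$ exceeds the order of $E$; in case (b) the supports are kept in a fixed ball. An exact field with zero $l$-jet at $x$ has a local potential $\beta=O(|y-x|^{l+2})$. Cutting off this potential shows that the field is a $C^l$ limit of exact fields vanishing near $x$. So $\Lambda[u](x)$ is a function $\Lambda_0$ of $t$, $x$ and the $l$-jet of $u$. This function is smooth, because finitely many exact fields provide a basis of the divergence-free $l$-jets at all points near a given one.

Every finite divergence-free jet is realised by an exact field. Hence $\Div\Lambda_0=0$ and $d\Lambda_0^\flat=\Theta$ on $\cE$. By Proposition~\ref{prop:A}, the left side of \eqref{star} is unchanged when a formal harmonic series is added to $p$. Lemma~\ref{lem:free} therefore gives $\cD\Theta=2\cB(u,\Lambda_0)$ on all of $\cE$. This is the second equation of \eqref{weak}, since $(\cD\Lambda_0)^\flat+\iota_{\Lambda_0}\omega=\cD\Lambda_0^\flat-2\ip{\nabla_{\!\cdot}\,u}{\Lambda_0}$.
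\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
By Propositions~\ref{prop:local} and~\ref{prop:adjoint}, $\Lambda_0=\nu u+X+kW$ globally. The integral $\int(\nu K+\rho_*)$ is conserved and has gradient $\nu u+kW$; in case (b) with $n$ even, normalise $f$ by $f(0)=0$. Subtract this integral from $\cI$. Then $\Lambda[u]=X$ for exact $u$, and $\Theta=dX^\flat$ for all divergence-free $u$.

In case (b), every compactly supported divergence-free field is exact and $X=\Lambda[0]=0$. The remaining integral is therefore zero.

In case (a), consider the second variation $\mathcal Q(v,v')=\int\ip{E'[u]v}{v'}$ at any divergence-free $u$. It vanishes when $v'$ is exact, because $\Theta'[u]v=0$. It thus defines a symmetric form on the divergence-free fields modulo the exact ones, that is, on $H^{n-1}(M;\R)\cong H_1(M;\R)$. Being local, it vanishes on fields with disjoint supports. The class of an embedded loop is represented by a field supported in any given tubular neighbourhood of the loop.

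For $n\ge3$, any two loops can be made embedded and disjoint, so $\mathcal Q=0$. For $n=2$, take a standard basis $a_i,b_i$ of $H_1$. Loops in different handles are disjoint. Each of $a_i$, $b_i$ and $a_i+b_i$ is represented by a simple loop, which can be pushed off itself. Again $\mathcal Q=0$.

Hence $\cI_t[u]=\int\ip Xu+c_0(t)$ for all divergence-free $u$. Since $X$ is Killing, conservation gives $\int\ip{X_t}u+c_0'=0$ for all such $u$. Therefore $c_0'=0$ and $X_t=0$.
\end{proof}

\section{Conclusions}

The classical lists \eqref{currents} and \eqref{point} are complete in every dimension $n\ge2$ and for every metric. The geometry enters only through the Killing fields, homotheties and parallel fields. If $M$ has no local Killing fields, the only local conservation laws are incompressibility, energy, and helicity or the enstrophies. Applied to $qW$, Proposition~\ref{prop:advected} also shows that a differential function $q$ which is constant along fluid paths is constant in odd dimensions and a function of $\mu$ in even dimensions. On a closed manifold, every conserved integral with a local velocity density is the integral of a local conservation law, up to a constant.

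The results concern the variables $u,p$; functions of a stream function or of other potentials are not included. Theorem~\ref{thm:int} does not cover manifolds with boundary or densities containing the pressure. The map $\Lambda\mapsto\cD\Lambda$ of Section~\ref{sec:adj} agrees on adjoint symmetries with the velocity part of the Hamiltonian operator of \cite{Sh} when $M=\R^3$. The Jacobi identity for that operator was not needed and has not been examined here.

\end{document}
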